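\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\n}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sn}{\mathfrak{s}_c}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\large\bf The Cartan formula in Finsler space forms\\ with arbitrary reversible torsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:} We prove that the general Cartan formula for isoparametric hypersurfaces holds in every Finsler space form of positive flag curvature whenever the number of distinct principal curvatures is not two. No condition on the reversible torsions is needed. The formula follows from triangle inequalities for the distances between consecutive focal submanifolds. If the flag curvature is zero, or if it is positive and the $\mathbf S$-curvature is constant, we obtain the classical Cartan formula. Complete examples show that the general formula fails for two principal curvatures, in positive and in negative curvature, and that the classical formula fails for four and six.

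\medskip
\noindent{\bf Key words:} Finsler space form, isoparametric hypersurface, Cartan formula, focal submanifold, $\mathbf S$-curvature.

\noindent{\it Mathematics Subject Classification (2020):} 53C60, 53C42.}

\section{Introduction}

Let $\lambda_1,\dots,\lambda_g$ be the distinct principal curvatures of an isoparametric hypersurface in a Riemannian space form of curvature $c$, and let $m_1,\dots,m_g$ be their multiplicities. Cartan \cite{C} found the identities
\begin{equation}\label{classical}
\sum_{j\ne i}m_j\frac{c+\lambda_i\lambda_j}{\lambda_i-\lambda_j}=0,\qquad 1\le i\le g.
\end{equation}
They give $g\le2$ when $c\le0$. For $c>0$, M\"unzner \cite{M} showed that the focal points are evenly spaced along the normal geodesics; see also \cite{CR}.

He, Yin and Shen \cite{HYS} carried the theory over to Finsler geometry. A function $f$ on a Finsler manifold $(N,F)$ is \emph{isoparametric} if
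\begin{equation}\label{iso}
F(\nabla f)=a(f),\qquad \hat\Delta f=b(f)
\end{equation}
wherever $df\neq0$. Here $\hat\Delta$ is the Laplacian of $g_{\nabla f}$. By an \emph{isoparametric hypersurface} we mean a connected component of a regular level set of $f$, with the unit normal $\n=\nabla f/F(\nabla f)$. A \emph{Finsler space form} $N(c)$ is a simply connected, forward and backward complete Finsler manifold of constant flag curvature $c$.

Classifications are known in Minkowski spaces \cite{GM,HYS} and in Randers space forms \cite{X,HDY}. For other space forms the main result is that of He, Chen, Yin and Ren \cite{HCYR}. They define two reversible torsions $\tau$ and $\tau'$, which compare the connections attached to opposite conormals. Assuming that one of them vanishes, they obtain the \emph{general Cartan formula}: for each $i$ there are constants $k_j\ge m_j$ with
\begin{equation}\label{general}
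\sum_{j\ne i}k_j\frac{c+\lambda_i\lambda_j}{\lambda_i-\lambda_j}=0 .
\end{equation}
Assuming $\tau=0$, they obtain \eqref{classical} and the even spacing. Chen and He \cite{CH2} point out that this argument needs every unit normal of a focal submanifold to come from the hypersurface, and that for $c<0$ it reaches only the $\lambda_i$ with $\lambda_i^2>-c$. They also show that the gaps between focal points alternate between two values if both $f$ and $-f$ are transnormal and $f$ is suitably regular.

We determine what remains of these formulas when nothing is assumed about $\tau$, $\tau'$ or $-f$. The shape operators at opposite conormals can then no longer be compared directly. We use instead a global fact: between any two consecutive focal submanifolds, the parallel hypersurfaces sweep out $N(c)$ exactly once.

\begin{theo}[Cartan formula]\label{A}
Let $M$ be an isoparametric hypersurface in a Finsler space form $N(c)$.
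\begin{enumerate}
\item[(1)] If $c>0$ and $g\ne2$, then for each $i$ formula \eqref{general} holds with constants $k_j\ge m_j$, at most one of which differs from $m_j$.
\item[(2)] Suppose that $c=0$, or that $c>0$ and $F$ has constant $\mathbf S$-curvature for some smooth volume form. Then \eqref{classical} holds, and the focal submanifolds of $M$ are anisotropic-minimal.
\end{enumerate}
\end{theo}

For $c>0$ write $\lambda_i=\sqrt c\cot\theta_i$ with $0<\theta_1<\dots<\theta_g<\pi$. Extend the indices to $\mathbb Z$ by $\theta_{i+g}=\theta_i+\pi$ and $m_{i+g}=m_i$, and put
\[
d_i=\theta_{i+1}-\theta_i .
\]

\begin{theo}\label{B}
Let $M$ be an isoparametric hypersurface in a Finsler space form $N(c)$.
\begin{enumerate}
\item[(1)] If $c\le0$, at most one $\lambda_i$ satisfies $\lambda_i^2>-c$. In particular, $g\le2$ if $c=0$.
\item[(2)] If $c>0$, then $m_{i+2}=m_i$ and
\begin{equation}\label{triangle}
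d_j<d_i+d_{i+1}\qquad\text{for all } i,j.
\end{equation}
Hence $d_j<2\pi/g$, and $d_j<\pi/2$ whenever $g\ge3$.
\item[(3)] If $c>0$ and the isometries preserving $(M,\n)$ act transitively on $M$, then $d_i+d_{i+1}=2\pi/g$. For odd $g$ this gives $d_i=\pi/g$.
\item[(4)] If $c>0$ and $F$ has constant $\mathbf S$-curvature, then $d_i=\pi/g$ for all $i$.
\end{enumerate}
\end{theo}

When the $\mathbf S$-curvature of $d\mu$ is constant, isoparametric and $d\mu$-isoparametric hypersurfaces coincide \cite{HYS}. So for $c\ge0$ these theorems extend the corollary of \cite{HCYR} on Minkowski and Randers spaces to all metrics of constant $\mathbf S$-curvature. The next theorem accounts for the restrictions in Theorem \ref{A}.

\begin{theo}\label{E}
\begin{enumerate}
\item[(1)] Take any isoparametric family with even $g$ in the round sphere $\mathbb S^n$. For every $\beta$ near $0$ there is a Finsler metric of flag curvature $1$ on $\mathbb S^n$ for which this family is isoparametric and the $d_i$ are alternately $(\pi+2\beta)/g$ and $(\pi-2\beta)/g$.
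\item[(2)] In every dimension $n\ge3$ some Finsler space form $N(-1)$ contains a homogeneous isoparametric hypersurface with $g=2$ and $\lambda_1\lambda_2\ne1$.
\item[(3)] Any $n-1$ numbers in $(-\frac12,\frac12)$ are the principal curvatures of an isoparametric hypersurface in the Funk metric of some bounded strongly convex domain in $\R^n$. This metric is forward complete, with flag curvature $-\frac14$ and constant $\mathbf S$-curvature.
\end{enumerate}
\end{theo}

\begin{rema}\rm
In Theorem \ref{E}(1) the left side of \eqref{classical} is $m_{i+1}\frac g2\cot(\frac g2d_i)$, which is nonzero for $\beta\ne0$. Thus \eqref{classical} fails for $g=2,4,6$, and \eqref{general} fails for $g=2$ and both signs of $c$. For $c<0$ and $g\ge3$, Cartan's algebraic argument shows that \eqref{general} cannot hold for all $i$.

Three questions are left open. We do not know whether $g\ge3$ occurs for $c<0$ when $F$ is also backward complete, whether $d_i+d_{i+1}=2\pi/g$ holds for every metric with $c>0$, or whether the bound $d_j<2\pi/g$ is optimal.
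\end{rema}

Section 3 establishes the sweeping property. Theorems \ref{A} and \ref{B} are proved in Section 4, and Theorem \ref{E} in Section 5.

\section{Preliminaries}

\subsection{Normal bundles and $\mathbf S$-curvature}

All metrics are smooth and strongly convex, and $n=\dim N$. General references are \cite{BCS,S}. Let $SN$ be the unit tangent bundle and $\varphi_s$ the geodesic flow. This is the Reeb flow of the Hilbert form $\omega=F_{y^i}dx^i$. The \emph{unit normal bundle} of a submanifold $P$ is
\[
\mathcal N^0P=\{y\in SN|_P:\ g_y(y,TP)=0\}.
\]
The Legendre transformation identifies it with the sphere bundle of the conormal bundle of $P$.

We use the tubular neighbourhood theorem \cite{AJ} in the following form. Near a point of $P$, the map $(y,r)\mapsto\exp(ry)$ is a homeomorphism from $\mathcal N^0P\times[0,r_0)$, with the spheres at $r=0$ collapsed to their base points, onto a neighbourhood in $N$. Applied to the metric $F(x,-y)$, it gives the same statement for the geodesics that arrive at $P$ with velocity in $\mathcal N^0P$.

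The \emph{distortion} of a volume form $d\mu=\sigma(x)dx$ is $\varsigma(y)=\log\big(\sqrt{\det g_{ij}(y)}/\sigma(x)\big)$. Its derivative along geodesics is the $\mathbf S$-curvature, which is called \emph{constant} if it is constant on $SN$.

\subsection{Parallel hypersurfaces}

An isoparametric hypersurface $M\subset N(c)$ has constant principal curvatures \cite{HYS,HCYR}. In Sections 3 and 4 we use only this fact and that $M$ is connected, embedded and closed as a subset. For $s\in\R$ put
\[
\Lambda_s=\varphi_s(\n(M))\subset SN,
\]
and let $\phi_s(x)$ be the base point of $\varphi_s(\n(x))$. Each $\Lambda_s$ is a closed embedded submanifold of dimension $n-1$ on which $\omega$ vanishes.

If $X\in T_xM$ is a principal vector for $\lambda_j$, the Jacobi equation gives (see \cite[Section 3]{HCYR})
\begin{equation}\label{jacobi}
d\phi_s(X)=\big(\sn'(s)-\lambda_j\sn(s)\big)E(s).
\end{equation}
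Here $\sn''+c\,\sn=0$, $\sn(0)=0$, $\sn'(0)=1$, and $E$ is the parallel normal field along $s\mapsto\phi_s(x)$ with $E(0)=X$. We call $s$ a \emph{focal time} of multiplicity $m_i$ if $\sn'(s)=\lambda_i\sn(s)$. For $c=1$ the focal times are the $\theta_i$. For $c\le0$ there is one for each $\lambda_i$ with $\lambda_i^2>-c$.

\section{Focal submanifolds and tubes}

\subsection{The unit normal bundle of a focal submanifold}

A similar open and closed argument is used for transnormal functions in \cite{CH1}.

\begin{lemm}\label{bundle}
Let $s$ be a focal time of multiplicity $m$. Then $\phi_s$ is the composition of an $\mathbb S^m$-bundle $M\to\hat S$ and an immersion $\hat S\to N$ whose unit normal bundle is $\Lambda_s$.
\end{lemm}

\begin{proof}
By \eqref{jacobi}, the projection $\Lambda_s\to N$ has constant rank $n-1-m$. So every $y\in\Lambda_s$ has a neighbourhood $U_y$ that submerses onto a submanifold $D_y$ of this dimension. Since $\omega$ vanishes on $\Lambda_s$, we have $U_y\subset\mathcal N^0D_y$. Both have dimension $n-1$, so the inclusion is open.

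Let $K$ be a component of the compact $m$-manifold $\Lambda_s\cap S_pN$. The germ of $D_y$ at $p$ is locally constant in $y\in K$, so it is the germ of a single submanifold $D$. Then $K$ is open and closed in the sphere $\mathcal N^0_pD$, which is connected because $m\ge1$. Hence $K=\mathcal N_p^0D$. As $K$ is compact, we can shrink $D$ so that $\mathcal N^0D$ is an open subset of $\Lambda_s$.

Let $\hat S$ be the space of all such components $K$. The submanifolds $D$ are charts for it, and they make $\Lambda_s\to\hat S$ a sphere bundle. It is Hausdorff because the sets $\mathcal N^0D$ form a neighbourhood basis of the compact set $K$.
\end{proof}

Thus every unit normal of $\hat S$ has the form $\varphi_s(\n(x))$. Suppose that $s$ belongs to $\lambda_i$. By \eqref{jacobi}, the principal curvatures of $\hat S$ for every unit normal are
\begin{equation}\label{focalcurv}
-\frac{\sn''(s)-\lambda_j\sn'(s)}{\sn'(s)-\lambda_j\sn(s)}=\frac{c+\lambda_i\lambda_j}{\lambda_i-\lambda_j},\qquad j\ne i,
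\end{equation}
with multiplicities $m_j$, as in \cite{HCYR}. So the $i$th identity in \eqref{classical} says that all shape operators of $\hat S$ are trace-free, that is, $\hat S$ is \emph{anisotropic-minimal}.

\subsection{The region between consecutive focal times}

The next statement is a version of M\"unzner's decomposition into disc bundles \cite{M}. We need it for every interval between focal times, because for a nonreversible metric different intervals may give different foliations of $N$.

\begin{prop}\label{sweep}
Let $I$ be the closure of a component of $\R\setminus\{\text{focal times}\}$. Form $Z$ from $M\times I$ by collapsing the spheres of Lemma \ref{bundle} over each endpoint of $I$. Then $(x,s)\mapsto\phi_s(x)$ induces a homeomorphism $Z\to N$, which is a diffeomorphism of $M\times\operatorname{int}I$ onto its image.
\end{prop}

\begin{proof}
The space $Z$ is connected and Hausdorff. Over $\operatorname{int}I$ the map is a local diffeomorphism by \eqref{jacobi}. Over the endpoints it is a local homeomorphism, by Lemma \ref{bundle} and the tubular neighbourhood theorem.

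Choose a complete Riemannian metric on $N$ with $|y|\ge F(y)$, and pull it back to $Z$ together with the smooth structure. Over $\operatorname{int}I$ we have $ds=g_y(y,\cdot)$, where $y=\partial_s\phi_s$. So $ds(w)\le F(w)\le|w|$ for all $w$. The rest of $Z$ has codimension at least two, and $s$ is continuous. Therefore $s$ is $1$-Lipschitz on $Z$.

On a bounded subset of $Z$, it follows that $s$ stays in a compact interval $I'$ and $\phi_s(x)$ stays in a compact set $C$. Then $\n(x)$ lies in $\Lambda_0\cap\bigcup_{s\in I'}\varphi_{-s}(SN|_C)$, which is compact. Thus $Z$ is complete, and the local isometry $Z\to N$ is a covering. Since $N$ is simply connected, it is a homeomorphism.
\end{proof}

In particular, the focal submanifolds are embedded, and consecutive ones are disjoint.

\section{Isoparametric hypersurfaces in Finsler space forms}

When $c>0$ we rescale so that $c=1$. Then $N$ is compact, and $S_i=\phi_{\theta_i}(M)$ is a compact connected submanifold of dimension $n-1-m_i$. Proposition \ref{sweep} defines continuous functions
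\[
f_i:N\to[\theta_i,\theta_{i+1}],\qquad f_i(\phi_s(x))=s\quad(\theta_i\le s\le\theta_{i+1}).
\]
The minimum set of $f_i$ is $S_i$, its maximum set is $S_{i+1}$, and it is smooth elsewhere. Moreover,
\begin{equation}\label{facts}
\mathcal N^0S_i=\Lambda_{\theta_i},\qquad \nabla f_i(p)\in\Lambda_{f_i(p)}\quad\text{for }p\notin S_i\cup S_{i+1}.
\end{equation}

\subsection{The first return time}

Call $t>0$ a \emph{return time} if $\Lambda_{s+t}\cap\Lambda_s\ne\emptyset$. Because $\varphi_s$ is a flow, this condition does not depend on $s$. Put
\[
\delta_i=\max_{S_{i+2}}\,(f_i-\theta_i)\ge0 .
\]
This number measures how far $S_{i+2}$ is from $S_i$. It vanishes in the round sphere.

\begin{prop}\label{return}
For $c=1$ there is a least return time $T$, and for all $i,j$,
\[
d_j<T=d_i+d_{i+1}-\delta_i .
\]
\end{prop}

\begin{proof}
Suppose that $t\le d_j$ is a return time. At the base point of a vector in $\Lambda_{\theta_j}\cap\Lambda_{\theta_j+t}$, the function $f_j$ would equal both $\theta_j$ and $\theta_j+t$. So every return time exceeds every $d_j$.

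Next we show that $t_i=d_i+d_{i+1}-\delta_i$ is a return time. Let $f_i|_{S_{i+2}}$ attain its maximum at $p$. Since $S_{i+2}\cap S_{i+1}=\emptyset$, we have $\delta_i<d_i$. If $\delta_i>0$, then $f_i$ is smooth at $p$ and $\nabla f_i(p)$ is normal to $S_{i+2}$. By \eqref{facts}, this vector lies in $\Lambda_{\theta_i+\delta_i}\cap\Lambda_{\theta_{i+2}}$. If $\delta_i=0$, then $S_{i+2}\subset S_i$, and any unit normal of $S_i$ at $p$ lies in the same intersection.

Finally, let $t\le t_i$ be a return time. Since $t>d_{i+1}$, we have $\theta_{i+2}-t\in[\theta_i,\theta_{i+1}]$. The base point $q$ of a vector in $\Lambda_{\theta_{i+2}}\cap\Lambda_{\theta_{i+2}-t}$ lies in $S_{i+2}$ and has $f_i(q)=\theta_{i+2}-t$. Hence $\theta_{i+2}-t\le\theta_i+\delta_i$, that is, $t\ge t_i$.
\end{proof}

\subsection{A uniqueness lemma}

The following argument is familiar from the problem of prescribing the critical values of a real polynomial.

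\begin{lemm}\label{unique}
Fix positive integers $m_1,\dots,m_g$. For an increasing sequence $(\theta_i)$ with $\theta_{i+g}=\theta_i+\pi$, put
\[
w(s)=\prod_{j=1}^g|\sin(s-\theta_j)|^{m_j},\qquad V_i=\int_{\theta_i}^{\theta_{i+1}}w(s)\,ds .
\]
Then the ratios $V_1:\dots:V_g$ determine $d_1,\dots,d_g$.
\end{lemm}

\begin{proof}
Keep $\theta_g$ fixed. The map $(d_i)\mapsto(V_i/\sum_jV_j)$ is a smooth map between open simplices of dimension $g-1$. It is proper, since $V_i\le d_i$ while $\sum_jV_j=\int_0^\pi w$ has a positive lower bound.

Let $(\dot\theta_1,\dots,\dot\theta_{g-1})$ lie in the kernel of its differential, so that $\dot V_i=\kappa V_i$ for some $\kappa$ and all $i$. This means that
\[
\int_{\theta_i}^{\theta_{i+1}}w(s)r(s)\,ds=0,\qquad r(s)=\kappa+\sum_{j=1}^{g-1}m_j\dot\theta_j\cot(s-\theta_j).
\]
Thus $r$ has a zero in each of the $g$ open intervals. But $r(s)\prod_{j<g}\sin(s-\theta_j)$ is a homogeneous polynomial of degree $g-1$ in $\cos s$ and $\sin s$. Having $g$ zeros modulo $\pi$, it vanishes identically. So $r$ has no poles, and all $\dot\theta_j$ are zero.

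The map is therefore a proper local diffeomorphism between simplices, and hence a bijection.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

(1) Suppose that there are at least two focal times, and let $a<b$ be the two largest. Put $P=\phi_a(M)$ and $Q=\phi_b(M)$. Proposition \ref{sweep} for $[a,b]$ shows that $N\setminus Q$ is homotopy equivalent to $P$. For $[b,\infty)$ it shows that $N\setminus Q$ is homotopy equivalent to $M$. On the other hand, $M\to P$ is an $\mathbb S^m$-bundle with $m\ge1$. If $k$ is the largest degree with $H^k(P;\mathbb Z_2)\ne0$, the Gysin sequence gives $H^{k+m}(M;\mathbb Z_2)\neq0$. This is a contradiction.

\medskip
(2) By Proposition \ref{sweep}, $N\setminus S_{i+1}$ deformation retracts onto $S_i$ and also onto $S_{i+2}$. Homotopy equivalent closed manifolds have equal dimension, so $m_i=m_{i+2}$. Proposition \ref{return} gives \eqref{triangle}. Summing over $i=1,\dots,g$ gives $gd_j<2\pi$. If $g\ge3$, then
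\[
2d_j<d_j+d_{j+1}+d_{j+2}\le\pi .
\]

(3) The isometries in question commute with the geodesic flow, so $\Lambda_0$ and $\Lambda_T$ are orbits of the same group. They meet, and hence coincide. It follows that the set of focal times is invariant under translation by $T$. The focal time $\theta_{i+2}-T=\theta_i+\delta_i$ lies in $[\theta_i,\theta_{i+1})$, so $\delta_i=0$. Thus $d_i+d_{i+1}=T$ for all $i$, and summing gives $T=2\pi/g$. If $g$ is odd, the sequence $(d_i)$ has the coprime periods $2$ and $g$, so it is constant.

\medskip
(4) The distortion is bounded on the compact manifold $SN$. A constant $\mathbf S$-curvature must therefore be zero, and $\varsigma$ is constant along geodesics. By \eqref{jacobi}, the pull-back of the measure $d\mu$ under $(x,s)\mapsto\phi_s(x)$ is
\[
e^{-\varsigma(\n(x))}\prod_{j=1}^g|\cos s-\lambda_j\sin s|^{m_j}\,ds\,dA,
\]
where $dA$ is the measure of $g_\n$ on $M$. Also $|\cos s-\lambda_j\sin s|=|\sin(s-\theta_j)|/\sin\theta_j$. So Proposition \ref{sweep} gives $\mu(N)=CV_i$, with $C>0$ independent of $i$. Hence $V_1=\dots=V_g$.

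Now take an evenly spaced sequence with the same multiplicities. Since $m_{j+2}=m_j$, its function $w$ is symmetric about each $\theta_i$, so it also has $V_1=\dots=V_g$. Lemma \ref{unique} gives $d_i=\pi/g$. \qed

\subsection{Proof of Theorem \ref{A}}

For $c=1$ we have
\[
\frac{1+\lambda_i\lambda_j}{\lambda_i-\lambda_j}=\cot(\theta_j-\theta_i).
\]

(1) For $g=1$ the sum is empty. Let $g\ge3$, and read indices modulo $g$. By Theorem \ref{B}(2), the term with $j=i+1$ is $\cot d_i>0$, and the term with $j=i-1$ is $-\cot d_{i-1}<0$. Start from $k_j=m_j$. If the sum is negative, increase $k_{i+1}$ until it vanishes. If it is positive, increase $k_{i-1}$.

\medskip
(2) If $c=0$, Theorem \ref{B}(1) shows that either $g=1$, or $g=2$ and $\lambda_1\lambda_2=0$. Both cases give \eqref{classical}. If $c=1$, Theorem \ref{B}(2) and (4) show that the left side of \eqref{classical} is $\sum_{k=1}^{g-1}m_{i+k}\cot(k\pi/g)$. Since $m_{i+k}=m_{i-k}$, this sum changes sign under $k\mapsto g-k$, so it is zero. Minimality follows from \eqref{focalcurv}. \qed

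\section{Space forms in which the Cartan formula fails}

The first two constructions deform straight lines into boundaries of holomorphic discs. This idea is due to LeBrun and Mason \cite{LM}. The link between constant flag curvature and complex geometry is due to Bryant \cite{B}; see also Lange and Mettler \cite{LaM}. We prove directly what is needed here.

\subsection{A criterion for constant flag curvature}

\begin{lemm}\label{crit}
Let $(N,F)$ be a Finsler manifold. Let $X$ be a vector field on an open subset of $SN$ whose integral curves are the velocity curves of certain curves in $N$, called paths. Assume:
\begin{enumerate}
\item[(D)] if $J$ is the field of a variation through paths and $J(t_0)=0$, then $\dfrac{\sn'(t-t_0)}{\sn(t-t_0)}J(t)$ is again such a field.
\end{enumerate}
Then the paths are geodesics, and the flag curvature along them is $c$.
\end{lemm}

\begin{proof}
Work on a short arc of a path $\gamma$, and let $\mathcal J$ be its space of variation fields. For each $t$, the map $J\mapsto(J(t),\dot J(t))$ identifies $\mathcal J$ with $T_{\dot\gamma(t)}SN$. Hence
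\[
\mathcal E=\{J/\sn(t-t_0):\ J\in\mathcal J,\ J(t_0)=0\}
\]
has dimension $n-1$. By (D), $u\mathcal E\subset\mathcal J$ for every solution of $u''+cu=0$. By dimension, $\sn(t-t_1)\mathcal E$ consists of all the fields in $\mathcal J$ that vanish at $t_1$. So evaluation at any $t_1$ maps $\mathcal E$ isomorphically onto the tangent space of the indicatrix at $\dot\gamma(t_1)$, which is the $g_{\dot\gamma}$-orthogonal complement of $\dot\gamma$. It follows that
\[
\mathcal J=\R\dot\gamma\oplus\sn\mathcal E\oplus\sn'\mathcal E,
\]
and that $g_{\dot\gamma}(\dot\gamma,J)$ is constant for all $J\in\mathcal J$. Thus the flow of $X$ preserves $\omega$. Since $\omega(X)=1$, the field $X$ is the Reeb field, and the paths are geodesics.

For $E\in\mathcal E$, the Jacobi equation for $uE$ reads $u(E''+R_{\dot\gamma}E-cE)+2u'E'=0$, with covariant derivatives of $E$. It holds for every $u$. Hence $E'=0$ and $R_{\dot\gamma}E=cE$.
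\end{proof}

\subsection{Proof of Theorem \ref{E}(1)}

Let $M$ belong to the given family, and let $\Phi$ be its Cartan--M\"unzner polynomial \cite{M,CR}, which is homogeneous of degree $g$. Parametrize the normal great circles $\gamma_u$, $u\in M$, by arc length so that $\Phi(\gamma_u(\theta))=\cos g\theta$. The focal points are at $\theta\in\frac\pi g\mathbb Z$.

The polynomial vector field $Y(z)=\Phi(z)z-\frac1g\nabla\Phi(z)$ on $\mathbb C^{n+1}$ is tangent to the quadric $z\cdot z=1$. It is odd because $g$ is even. It satisfies
\begin{equation}\label{Y}
Y(\gamma_u(\theta))=\sin(g\theta)\,\gamma_u'(\theta)
\end{equation}
for real $\theta$, and hence for complex $\theta$. For small real $\beta$, let $\iota$ be its flow at time $-\ii\beta/g$, restricted to $\mathbb S^n$ and extended homogeneously of degree one to $\R^{n+1}\setminus\{0\}$. Then $\iota(-x)=-\iota(x)$ and $\iota(x)\cdot\iota(x)=|x|^2$.

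\medskip
\emph{Step 1. The metric.} Say that a $2\pi$-periodic function has \emph{degree at most $k$} if its Fourier coefficients of index greater than $k$ vanish. Consider $H^1$ loops $x:\R\to\R^{n+1}$ with $x(t+\pi)=-x(t)$ that are close to a unit speed great circle. Let $\Sigma$ be the set of those for which $\iota(x)$ has degree at most $1$ and $|x|\equiv1$.

Write $x=x_1+x_\perp$, where $x_1$ consists of the modes $\pm1$. Projection onto the modes $\ge3$ is a real-linear isomorphism from the space of all $x_\perp$ onto the space of complex loops with odd modes $\ge3$. For $\beta=0$ the map $\iota$ is the inclusion. So, by the implicit function theorem, the degree condition determines $x_\perp$ as a smooth function of $(\beta,x_1)$. This function commutes with translations in $t$, so the solutions are also smooth in $t$.

For a solution, $|x|^2=\iota(x)\cdot\iota(x)$ is real, $\pi$-periodic and of degree at most $2$. It is therefore a combination of $1$, $\cos2t$ and $\sin2t$. Thus $|x|\equiv1$ amounts to three equations, which are independent at $\beta=0$. Consequently $\Sigma$ is a compact manifold of dimension $2n-1$, and
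\[
T_x\Sigma=\{J:\ J(t+\pi)=-J(t),\ x\cdot J=0,\ d\iota(J)\text{ has degree at most }1\}.
\]
The map $\Sigma\to T\mathbb S^n$, $x\mapsto\dot x(0)$, is a small smooth deformation of the embedding of the round unit tangent bundle. Its image is therefore the unit tangent bundle of a Finsler metric $F_\beta$. Translation in $t$ is a flow on it whose paths are the loops in $\Sigma$.

Let $J\in T_x\Sigma$ vanish at $t_0$. Put $\zeta=e^{-2\ii t}$ and $\zeta_0=e^{-2\ii t_0}$. Then $d\iota(J)=e^{\ii t}k(\zeta)$, where $k$ is holomorphic in the unit disc, smooth on its closure, and zero at $\zeta_0$. Since
\[
\cot(t-t_0)=\ii\,\frac{\zeta_0+\zeta}{\zeta_0-\zeta},
\]
the field $\cot(t-t_0)J$ also lies in $T_x\Sigma$. By Lemma \ref{crit}, the loops in $\Sigma$ are the unit speed geodesics of $F_\beta$, and the flag curvature is $1$.

\medskip
\emph{Step 2. The focal times.} Put $w=e^{\ii g\theta}$. At time $-\ii\beta/g$, the flow of $\sin(g\theta)\partial_\theta$ multiplies $(w-1)/(w+1)$ by $e^{-\ii\beta}$. So it maps the circle $|w|=1$ to the circle $|w-\ii\tan\beta|=\sec\beta$. It therefore maps the real axis onto the curve
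\[
\Theta(t)=t+\frac1{\ii g}\log\big(\sec\beta+\ii e^{-\ii gt}\tan\beta\big),\qquad t\in\R .
\]
Let $\vartheta(t)$ be the real number that is sent to $\Theta(t)$. Then $\vartheta$ is a diffeomorphism close to the identity, with $\vartheta(t+\pi)=\vartheta(t)+\pi$.

Put $x_u(t)=\gamma_u(\vartheta(t))$. By \eqref{Y}, $\iota(x_u)=\gamma_u(\Theta)$. This has degree at most $1$, because $\Theta-t$ is a power series in $e^{-\ii gt}$. Hence each $x_u$ is a unit speed geodesic of $F_\beta$. The flow fixes $j\pi/g$, so $\vartheta(t)=j\pi/g$ exactly at
\[
t_j=\frac{j\pi-(-1)^j\beta}{g}.
\]

Varying $u$ in the $j$th principal space of $M$ gives a Jacobi field along $x_u$ that vanishes at $t_j$. It comes from unit speed geodesics, so it is $\sin(t-t_j)$ times a parallel normal field. These fields span the tangent spaces of the regular level sets of $\Phi$. Thus the $x_u$ are normal to those level sets, and the principal curvatures are $\cot(t_j-t)$. On each interval $(t_j,t_{j+1})$ the parameter $t$ is a function of $\Phi$. So both $\Phi$ and $-\Phi$ satisfy \eqref{iso}. Finally, $t_{j+1}-t_j=(\pi+2(-1)^j\beta)/g$. \qed

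\begin{rema}\rm
For $g=2$ the map $\iota$ is projectively linear, and $F_\beta$ is one of Bryant's projectively flat metrics \cite{B}.
\end{rema}

\subsection{Proof of Theorem \ref{E}(2)}

Use homogeneous coordinates $(a,b,v)\in\R\times\R\times\R^{n-1}$ on $\R P^n$. Put
\[
\rho=\frac{|v|^2}{ab},\qquad\Omega_r=\{ab>0,\ \rho<r\},\qquad\Omega=\Omega_1 .
\]
Let $F_0$ be the Klein metric of curvature $-1$ on $\Omega$, and let $o_1,o_2$ be the ends of its geodesic $v=0$. The group $G=\R\times O(n-1)$ acts by $(a,b,v)\mapsto(e^ra,e^{-r}b,Rv)$ and preserves $\rho$. Fix a smooth function $\psi\ge0$, not identically zero, with support in $(\frac13,\frac12)$. Let $\eps>0$ be small.

\medskip
\emph{Step 1. The paths.} Parametrize an oriented line $\ell$ that meets $\Omega$ by $(a,b,v)(s)=x_-+sx_+$, where $x_\pm=(a_\pm,b_\pm,v_\pm)$ and $ab-|v|^2=s$. Along $\ell$ the function $\rho$ equals
\[
\rho^0=\frac q{1+q},\qquad q=\frac As+2B+Cs,\qquad (A,B,C)=(|v_-|^2,\ v_-\cdot v_+,\ |v_+|^2).
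\]
We have $|B|\le\sqrt{AC}$ and $1+2B=a_-b_++a_+b_-\ge2\sqrt{AC}$. If $\ell$ meets $\Omega_{3/4}$, then also $2\sqrt{AC}+2B\le3$. So $(AC,B)$ is bounded on the set of these lines.

For a real function $h$ with compact support in $(0,\infty)$, put
\[
\cH h(s)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{s'+s}{s'-s}\,h(s')\,\frac{ds'}{s'} .
\]
Then $\cH h+\ii h$ extends holomorphically to the upper half-plane. We solve the equation of Theodorsen type
\begin{equation}\label{theo}
h=\eps\,\psi\big(e^{2\cH h}\rho^0\big)
\end{equation}
for a small $h$ supported in $\{\frac14<\rho^0<\frac23\}=\{\frac13<q<2\}$.

If $AC$ is bounded away from zero, rescale $s$ so that $A=C$. The support then lies in a fixed compact interval. The implicit function theorem in $H^1_0$ gives a unique small solution, with invertible linearization.

If $AC$ is small, the support lies in the two intervals $s=Au$ and $s=1/(Cu)$, where $\frac14<u<4$. On both of them $q=1/u+2B+ACu$. With $h_-(u)=h(Au)$ and $h_+(u)=h(1/(Cu))$ we have
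\begin{equation}\label{split}
\cH h(s)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{1/4}^4\Big(\frac{Au+s}{Au-s}\,h_-(u)+\frac{1+Csu}{1-Csu}\,h_+(u)\Big)\frac{du}u .
\end{equation}
Substituting $s=Au'$ and $s=1/(Cu')$ turns \eqref{theo} into a system for $h_\pm$ on $[\frac14,4]$. This system depends smoothly on $(\eps,AC,B)$, including at $AC=0$, and the implicit function theorem applies again. For $AC=0$ we take \eqref{split} as the definition of $\cH h$.

In both cases the solutions are smooth in $s$ or $u$, since a small dilation of the variable can be treated as one more parameter. Also $\cH h=O(\eps)$ uniformly. For lines that miss $\Omega_{2/3}$ we take $h=0$. The \emph{path} of $\ell$ is
\[
x(s)=\big(a(s),\,b(s),\,e^{\cH h(s)}v(s)\big).
\]
Formula \eqref{split} is singular only where $A=s=0$ or $C=1/s=0$, that is, at $o_1$ or $o_2$. Hence $\cH h$ is a smooth $G$-invariant function of $\eps$, of $\ell$, and of the point of $\ell\cap\Omega_2$.

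In either variable $u$ we have
\[
\frac1{\rho(x)}=e^{-2\cH h}\Big(1+\frac u{1+2Bu+ACu^2}\Big).
\]
So $\rho(x)=1$ has a simple root $u_\pm$ near $0$. Thus the part of the path in $\Omega$ is an arc whose ends $s_-=Au_-$ and $1/s_+=Cu_+$ depend smoothly on $(\eps,\ell)$, also where $AC=0$.

\medskip
\emph{Step 2. The metric.} Send a point of $\ell$ to the corresponding point and direction of its path. This map is smooth, $G$-equivariant, and equal to the identity for $\eps=0$. The group $G$ acts properly and cocompactly on $\{ab>0,\ \rho\le\frac32\}$. So for small $\eps$ exactly one path passes through each point of $\Omega_{4/3}$ in each direction, and it depends smoothly on these data.

Let $\zeta$ be an increasing affine parameter on $\ell$ in which the arc is a finite interval $(\zeta_-,\zeta_+)$. Define $F$ on the tangent vectors of the path by
\[
F=\frac12\Big(\frac1{\zeta-\zeta_-}+\frac1{\zeta_+-\zeta}\Big)d\zeta .
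\]
This does not depend on the choice of $\zeta$. The function $F$ is $G$-invariant, smooth in $\eps$ and on $T\Omega\setminus0$, and equal to $F_0$ for $\eps=0$.

Let $\mathcal K$ be the set of directions at points of $\overline\Omega\setminus\{o_1,o_2\}$ whose line meets $\overline{\Omega_{3/4}}$. It is compact modulo $G$, and $F=F_0$ outside it. The directions of $\mathcal K$ over $\partial\Omega$ are transverse to $\partial\Omega$. Near them, $1-\rho$ is $|\zeta_\pm-\zeta|$ times a smooth positive function. Hence there
\[
F(y)=\frac{|d\rho(y)|}{2(1-\rho)}+R(\eps,y),
\]
with $R$ smooth up to the boundary. The first term is locally linear in $y$. So the Hessian $F_{yy}$ is continuous on $\mathcal K$, jointly with $\eps$.

For $\eps=0$ this Hessian is positive definite transversally to $y$ on all of $\mathcal K$. Indeed, $F_0$ is the mean of the Funk metric and its reverse. Both are convex, and the one defined by the far end of the chord stays strongly convex at the boundary. By compactness, $F$ is strongly convex and $F\ge\frac12F_0$ for small $\eps$. Thus $F$ is a forward and backward complete Finsler metric on $\Omega$.

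\medskip
\emph{Step 3. The curvature.} By continuity it suffices to treat lines with $AC>0$. These miss $o_1$ and $o_2$, so the map
\[
\iota(a,b,w)=\big(a,\,b,\,e^{\ii\eps\psi(\rho)}w\big)
\]
is smooth along their paths. Let $\mathcal O$ be the space of functions $k(s)$ such that $k/(s+\ii)$ is smooth on $\R\cup\{\infty\}$ and extends to a bounded holomorphic function on the upper half-plane. Its real elements are the affine functions. By \eqref{theo}, $\iota(x)=(a,b,e^{\cH h+\ii h}v)\in\mathcal O^{n+1}$. This condition is preserved when $GL^+(2,\R)$ changes the affine parametrization $(a,b,v)(s)$ of $\ell$.

Allowing all these parametrizations, we get a family of curves $x$ in $\R^{n+1}$. By Step 2, its variation fields at $x$ form a space of dimension $(2n-2)+4$. They lie in
\[
\mathcal V=\{\xi\text{ real}:\ d\iota(\xi)\in\mathcal O^{n+1}\}.
\]
We claim that they fill $\mathcal V$. For $\xi=(\xi_a,\xi_b,\xi_w)\in\mathcal V$, put $\dot h=\eps\psi'(\rho)\,d\rho(\xi)$. Divide the last component of $d\iota(\xi)$ by $e^{\cH h+\ii h}$ and subtract $(\cH\dot h+\ii\dot h)v$. This shows that
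\[
\xi_a,\qquad\xi_b,\qquad e^{-\cH h}\xi_w-(\cH\dot h)\,v
\]
have real components in $\mathcal O$, so they are affine. If all three vanish, then $\dot h=2\eps\rho\psi'(\rho)\cH\dot h$. This is the linearization of \eqref{theo}, so $\dot h=0$ and $\xi=0$. Hence $\dim\mathcal V\le2n+2$, which proves the claim.

The unit speed paths are obtained from the curves of the family that cross $\partial\Omega$ at $s=0$ and $s=\infty$, by putting $s=e^{2t}$. Their variation fields $J$ are induced by the $\xi\in\mathcal V$ with $d\rho(\xi)=0$ at both ends. Suppose that $J(t_0)=0$, and put $s_0=e^{2t_0}$. Subtracting a constant multiple of $x$, we may assume that $\xi(s_0)=0$. Then
\[
\coth(t-t_0)\,\xi=\frac{s+s_0}{s-s_0}\,\xi
\]
lies in $\mathcal V$ and satisfies the same end conditions. By Lemma \ref{crit}, the paths are geodesics and $F$ has flag curvature $-1$.

\medskip
\emph{Step 4. The tubes.} Take the line $(1,1,\zeta e)$, where $e$ is a unit vector. Write $\sigma(\zeta)$ for the function $\cH h$ on it, so that its path is $(1,1,e^{\sigma(\zeta)}\zeta e)$. The arc length $t$ measured from $\zeta=0$ satisfies
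\[
e^{2t}=\frac{1-\zeta/\zeta_-}{1-\zeta/\zeta_+},\qquad\zeta_\pm=\pm e^{-\sigma(\zeta_\pm)} .
\]

The rotations in $G$ induce Jacobi fields that vanish at $t=0$. These are $\sinh t$ times parallel normal fields. The factor $\R$ of $G$ induces $\xi=(1,-1,0)$. The field $\zeta\xi$ has $d\rho(\zeta\xi)=0$, lies in $\mathcal V$, and vanishes at $t=0$. It therefore also induces $\sinh t$ times a parallel normal field. So $\xi$ induces a parallel normal field multiplied by
\[
\frac{\sinh t}\zeta=\frac12\Big(\frac{e^t}{\zeta_+}-\frac{e^{-t}}{\zeta_-}\Big)=\mathrm{const}\cdot\cosh(t-t_*),\qquad e^{2t_*}=-\frac{\zeta_+}{\zeta_-}.
\]
Since $\sigma+\ii h$ is holomorphic in the upper half-plane, the Cauchy formula gives
\[
2t_*=\sigma(\zeta_-)-\sigma(\zeta_+)=\frac1\pi\int_{\zeta_-}^{\zeta_+}\Big(\frac1{\zeta-\zeta_-}+\frac1{\zeta_+-\zeta}\Big)h\,d\zeta>0 .
\]

The regular level sets of $\rho$ in $\Omega$ are $G$-orbits, and they are connected because $n\ge3$. We have shown that this geodesic meets them normally. Their principal curvatures are $-\coth t$ and $-\tanh(t-t_*)$, with multiplicities $n-2$ and $1$. So $\rho$ is isoparametric, $g=2$, and $\lambda_1\lambda_2\ne1$. \qed

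\subsection{Proof of Theorem \ref{E}(3)}

Minkowski spaces contain local isoparametric hypersurfaces that violate \eqref{classical}. Palmer's example is discussed in \cite{GM}, and one with $g=3$ is given in \cite{CH2}. In a Funk space such local examples can be made global.

Write the given numbers as $\frac12-\kappa_j$, with $0<\kappa_j<1$, and put $K=\operatorname{diag}(\kappa_1,\dots,\kappa_{n-1})$. Let $P=\{(x',x_n):x_n<-\frac12|x'|^2\}$. For $u\in\R^{n-1}$ and $r>0$, put
\[
z(u)=\big(Ku,\,-\tfrac12|Ku|^2\big),\qquad x_r(u)=(1-r)z(u)+r\big(u,\,-1-\tfrac12u\cdot Ku\big).
\]
With $c_j(r)=\kappa_j+r(1-\kappa_j)$, the image of $x_r$ is the zero set of
\[
\Psi(x,r)=x_n+r+\frac12\sum_j\frac{\kappa_jx_j^2}{c_j(r)} .
\]
For $x\in P$ this function of $r$ is convex, negative at $0$, and tends to $+\infty$. So it has a unique positive zero $r(x)$, and there
\[
0<\Psi_r=1-\tfrac12\textstyle\sum_j\kappa_j(1-\kappa_j)u_j^2 .
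\]
Thus $r(x)$ is smooth on $P$, and only a bounded set of parameters $u$ occurs.

Choose a bounded smooth strongly convex domain $\Omega\subset P$ that agrees with $P$ on $\{x_n>-L\}$. For large $L$, all the points $z(u)$ that occur lie in the common part of the two boundaries. Also $\Omega$ contains the whole level set $r=1$ in $P$, which is the disc given by $\sum_j(1-\kappa_j)u_j^2<2$.

The Funk metric of $\Omega$ has indicatrix $\partial\Omega-x$ at $x$, and its geodesic coefficients are $G^i=\frac12Fy^i$; see \cite{S}, also for its curvatures. So $t\mapsto x_{e^{-t}}(u)$ is a unit speed geodesic with velocity $\n=z-x_r$. Put $Y_j=(e_j,-\kappa_ju_j)$. Then $\partial_jz=\kappa_jY_j$ and $\partial_jx_r=c_j(r)Y_j$. Hence the tangent plane of each level set of $r$ is parallel to that of the indicatrix at $\n$. It follows that $\n=\nabla(-\log r)$.

For $Y$ tangent to a level set we have $D_Y^\n\n=d\n(Y)+\frac12Y$. The principal curvatures are therefore $\frac12-\kappa_j/c_j(r)$. So $-\log r$ is an isoparametric function without critical points on all of $\Omega$, and its zero set has the prescribed principal curvatures. \qed

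\end{document}
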